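# Nonlinear lifetime of vortex lines in Bose–Einstein condensate dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** If dark matter is a Bose–Einstein condensate, a spinning halo stores its angular momentum in quantized vortex lines. Simulations of the Gross–Pitaevskii–Poisson system indicate that a single-charged vortex is long-lived when the self-repulsion is strong. We prove a nonlinear stability theorem for this vortex at large dimensionless norm $N$. The perturbation need not be symmetric or infinitesimal: its energy may be a fixed small fraction of the vortex energy. We show that the vortex stays near its axis for a number of dynamical times at least of order $N/\ln^2N$. The same holds for bundles of any fixed number of single-charged lines. Under $k$-fold symmetric perturbations with $k\ge 2s$, the vorticity of a charge-$s$ soliton stays near the axis for all time. The proofs combine a bound on the loss of spin to the surrounding cloud with a sharp inequality between energy and spin.

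## I. INTRODUCTION

Ultralight bosons are a much-studied candidate for dark matter [1]. At high occupation numbers they form self-gravitating condensates, described by the Gross–Pitaevskii–Poisson (GPP) system [2]. Such a condensate is a superfluid, so the fate of its rotation depends on the stability of its vortex lines.

Nikolaieva et al. [3] simulated vortex solitons of charge $s$ at one halo mass, corresponding to a dimensionless norm $N\approx80$. The $s=1$ soliton survived a strong twofold perturbation, while the solitons with $s\ge2$ decayed. The authors pointed out that this is not a proof of stability, and asked what happens at other masses.

Dmitriev et al. [4] found numerically that the $s=1$ soliton is stabilized above a threshold, which is $N\approx33$ in our units. The recent computations of Zhou et al. [5] agree, and a similar effect occurs for relativistic boson stars [6]. Brax and Valageas [7] studied the continuum limit of many vortices. Rigorous stability results are known for nonrotating gaseous stars [8, 9] and, within a symmetry class, for multicomponent $\ell$-boson stars [10]. To our knowledge, no nonlinear stability theorem has been published for a vortex in the GPP system.

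The main obstacle is the absence of a trap. A very small mass on a distant orbit can hold any angular momentum at almost no cost in energy [4]. Conservation laws therefore do not protect the vortex, and one has to control how fast angular momentum can leave the star.

We answer three questions in the regime of large $N$.

(i) *How fast can a halo lose its spin?* At most like the square root of time, with a small coefficient (Theorem 1).

(ii) *Does the $s=1$ vortex survive a finite perturbation with no symmetry?* It does, for at least of order $N/\ln^2N$ dynamical times, and so do bundles of $s$ unit vortices (Theorem 2).

(iii) *When does it survive forever?* It does under perturbations with a discrete rotational symmetry, including the twofold symmetry used in Ref. [3] (Theorem 3).

Several of our tools come from other settings. The line energy of a vortex in a trapped condensate, and the question of when a straight line minimizes it, were studied in Refs. [11–13]. A related problem for superconductors appears in Ref. [14]. We use the Jacobian estimates of Refs. [15, 16]. The logarithmic surface energy is known from trapped gases [17]. Our multiplier is of Morawetz type [18], used in the spirit of the almost monotone localized momenta of Ref. [19].

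Section II fixes the model and the observables. Section III constructs the vortex states and proves the energy–spin inequality. Section IV treats the dynamics, and Sec. V concludes. Two technical lemmas are proved in the Appendices.

## II. MODEL

In the dimensionless units of Ref. [3], the GPP system is

$$
i\partial_t\Psi=\Big(-\tfrac12\nabla^2+\Phi+|\Psi|^2\Big)\Psi,\qquad \nabla^2\Phi=|\Psi|^2,\qquad \int|\Psi|^2=N .
$$

We put

$$
\varepsilon=\frac{2\pi}{\sqrt N},\qquad \Lambda=\ln\frac1\varepsilon,\qquad u=\varepsilon\Psi,\qquad \rho=|u|^2,\qquad j=\operatorname{Im}(\bar u\nabla u),
$$

and assume $\varepsilon<1$. Then $\int\rho=4\pi^2$, and

$$
i\partial_tu=-\tfrac12\nabla^2u+\varepsilon^{-2}(\rho-G\rho)u,\qquad G\rho=\frac1{4\pi|x|}*\rho. \tag{1}
$$

Equation (1) is globally well posed in $H^1(\mathbb R^3)$ [20]. It conserves the mass, the momentum $\int j$, and the energy

$$
E=\tfrac12\int|\nabla u|^2+\varepsilon^{-2}\mathcal E(\rho),\qquad \mathcal E(\rho)=\tfrac12\|\rho\|_2^2-\tfrac12\langle\rho,G\rho\rangle .
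$$

The dynamical time is $\varepsilon$. For a halo of mass $M$ and Thomas–Fermi radius $R_h$, made of bosons of mass $m$, this time corresponds to $\pi^{-1}(R_h^3/G_NM)^{1/2}$, and $N=4G_NMm^2R_h/\hbar^2$.

The minimizer of $\mathcal E$ at mass $4\pi^2$ is the Thomas–Fermi profile $\rho_0=\sin r/r$ on the ball $B=\{r<\pi\}$, extended by zero. It satisfies

$$
G\rho_0=1+\rho_0-W,\qquad W=(1-\pi/r)_+ .
$$

With $\sigma=\rho-\rho_0$ we therefore have

$$
D:=\mathcal E(\rho)-\mathcal E(\rho_0)=\int W\rho+\tfrac12\|\sigma\|_2^2-\tfrac12\langle\sigma,G\sigma\rangle\ \ge0 . \tag{2}
$$

The conserved excess energy is

$$
K:=E-\varepsilon^{-2}\mathcal E(\rho_0)=\tfrac12\int|\nabla u|^2+\varepsilon^{-2}D .
$$

Fix a smooth cutoff $0\le\chi(r)\le1$, equal to $1$ for $r\le5$ and to $0$ for $r\ge6$. Constants $c,C>0$ never depend on $N$, on time, or on the solution.

**Lemma 1.** *There are $\nu_0,\eta_0>0$ such that, whenever $D\le\nu_0$, exactly one point $X$ satisfies*

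$$
\|\rho(X+\cdot)-\rho_0\|_1\le\eta_0,\qquad \int\chi(|y|)\,y\,\rho(X+y)\,dy=0 . \tag{3}
$$

*With the origin placed at $X$, one has $\|\sigma\|_2^2+\int W\rho\le CD$.*

The proof is in Appendix A. From now on $y=x-X$ and $r=|y|$. We write $(r_\perp,\theta,z)$ for cylindrical coordinates. We follow three observables.

The first is the **spin** per particle of the star,

$$
S=\frac1{4\pi^2}\int\chi(r)\,y\times j .
$$

The second is the **energy stored in compression and in the outer cloud**,

$$
H=\tfrac12\int_{r>4}|\nabla u|^2+\varepsilon^{-2}D\ \le K .
$$

Since $\|\sigma\|_1=2\int\sigma_-\le C\|\sigma\|_2$, Lemma 1 gives

$$
\|\sigma\|_1^2+\|\sigma\|_2^2+\int_{r>4}\rho\le C\varepsilon^2H,\qquad \int_{r>4}|j|\le C\varepsilon H . \tag{4}
$$

The third is the **vorticity** $\omega=\nabla\times(j/\rho_0)$ in $B$. We test it on the class $\mathcal T$ of Lipschitz vector fields $\phi$ that vanish on $\partial B$ and satisfy $|\nabla\phi|\le\rho_0$:

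$$
\omega(\phi)=\int_B\rho_0^{-1}\,j\cdot\nabla\times\phi,\qquad \|\omega\|_*=\sup_{\phi\in\mathcal T}|\omega(\phi)| .
$$

Every $\phi\in\mathcal T$ obeys $|\phi|\le C\rho_0^2$. We use the same norm for vector measures $\Gamma$, with $\Gamma(\phi)=\int\phi\cdot d\Gamma$. For a unit vector $e$, let $\Gamma_e$ be the diameter of $B$ oriented along $e$. An ideal straight vortex of charge $s$ has vorticity $2\pi s\Gamma_e$.

Finally, we set

$$
\zeta(r)=1+\cos r,\qquad \Omega=\frac{\operatorname{Si}(\pi)}\pi\approx0.589,\qquad \kappa_0=\frac{\pi^2}3,\qquad \kappa_1=2\pi^2\Omega ,
$$

where $\operatorname{Si}$ is the sine integral.

## III. STATIONARY SOLUTIONS

### A. Variational analysis

Fix an integer $s\ge1$ and write $\varpi=x_1+ix_2$. Consider the trial function $u=c_\varepsilon\psi_\varepsilon F$, where $c_\varepsilon$ normalizes the mass and

$$
\psi_\varepsilon=\sqrt{\rho_0}\,\min\Big(1,\frac{\pi-r}{\varepsilon^{2/3}}\Big),\qquad F=\prod_{l=1}^s\frac{\varpi-a_l}{\max(|\varpi-a_l|,\varepsilon)} . \tag{5}
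$$

Here $c_\varepsilon=1+O(\varepsilon^{4/3})$ and $\|\sigma\|_2^2=O(\varepsilon^2)$, so Eq. (2) gives $\varepsilon^{-2}D=O(1)$. Since $\rho_0\simeq(\pi-r)/\pi$ near the surface,

$$
\tfrac12\int|\nabla\psi_\varepsilon|^2=\frac{\pi^2}2\ln\varepsilon^{-2/3}+O(1)=\kappa_0\Lambda+O(1).
$$

The cross term in $|\nabla u|^2$ contributes $O(\varepsilon)$. In the remaining term we use $\psi_\varepsilon^2\le\rho_0(|z|)$ and $\int\rho_0(|z|)\,dz=2\operatorname{Si}(\pi)$. This gives

$$
K\le\kappa_0\Lambda+\operatorname{Si}(\pi)\int_{|\varpi|<\pi}|\nabla F|^2\,d^2\varpi+O(1).
$$

Taking all $a_l=0$ produces a charge-$s$ vortex with

$$
K\le(\kappa_0+s^2\kappa_1)\Lambda+O(1). \tag{6}
$$

For $s\ge2$, taking $a_l=\Lambda^{-1}e^{2\pi il/s}$ produces a **bundle** of $s$ unit vortices with

$$
K\le(\kappa_0+s\kappa_1)\Lambda+O(\ln\Lambda),\qquad S=se_z+O(1/\Lambda). \tag{7}
$$

The value of $S$ follows from symmetry and from $\partial_\theta\arg(\varpi-a)=1+O(|a|/|\varpi-a|)$.

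By a **vortex soliton** $u_s$ we mean a minimizer of $E$ among functions $f(r_\perp,z)e^{is\theta}$ of mass $4\pi^2$. It exists for large $N$, by the following standard argument.

The infimum $E_s$ is negative by Eq. (6). Rescaling the amplitude shows that a function of this form with mass $4\pi^2x$, $0<x\le1$, has energy at least $x^2E_s$. By Lemma 1, a minimizing sequence translated along the axis has a weak limit with mass fraction $x>0$. The Brezis–Lieb splitting gives $E_s\ge[x^2+(1-x)^2]E_s$. Hence $x=1$, and the limit is a minimizer.

The soliton obeys Eq. (6). Its center lies on the axis by the uniqueness in Lemma 1, and Eq. (4) gives $S(u_s)=se_z+O(\varepsilon^2\Lambda)$.

### B. Energy and spin of vortex lines

We next show that Eq. (7) gives the least energy compatible with spin $s$, to leading order. For a vector measure $\Gamma$ in $B$, let

$$
\mathcal L(\Gamma)=\int\rho_0\,d|\Gamma|
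$$

be its weighted length.

**Lemma 2.** *Take any sequence of states with $\varepsilon\to0$ and $K\le K_0\Lambda$. There are a subsequence and an integer-multiplicity rectifiable 1-current $\Gamma$, without boundary in $B$ and with $\mathcal L(\Gamma)\le K_0/\pi$, such that:*

*(a) $\|\omega-2\pi\Gamma\|_*\to0$ and $S\to\frac1{2\pi}\int\zeta\,d\Gamma$;*

*(b) $\liminf\frac1{2\Lambda}\int_O|\nabla u|^2\ge\pi\int_O\rho_0\,d|\Gamma|$ for every open $O$ with closure in $B$;*

*(c) $\liminf\frac1{2\Lambda}\int_{\pi-d<r<\pi}|\nabla u|^2\ge\kappa_0$ for every $d\in(0,1)$.*

The proof is in Appendix B. The next lemma solves the resulting problem for lines.

**Lemma 3.** *Let $\Gamma$ be a divergence-free vector measure in $B$ with $\mathcal L(\Gamma)<\infty$. For a unit vector $e$ put*

$$
n=\frac1{2\pi}\int\zeta\,e\cdot d\Gamma,\qquad \Delta=\mathcal L(\Gamma)-2\pi\Omega n .
$$

*Then $\Delta\ge0$ and $\|\Gamma-n\Gamma_e\|_*^2\le C\mathcal L(\Gamma)\Delta$.*

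*Proof.* Take $e=e_z$, and write $d\Gamma=\mathbf t\,d|\Gamma|$ with $|\mathbf t|=1$. Cutting off near $\partial B$ and using $\mathcal L(\Gamma)<\infty$, we see that

$$
\int\nabla p\cdot d\Gamma=0\quad\text{if } p\in C^1(B),\ \ |p|\le C\rho_0^2,\ \ |\nabla p|\le C\rho_0 . \tag{8}
$$

*Step 1: a calibration.* Choose

$$
p=\frac zr\big[\operatorname{Si}(r)-\Omega(r+\sin r)\big].
$$

The bracket has derivative $\rho_0-\Omega\zeta$ and vanishes to second order at $r=\pi$, so Eq. (8) applies. Let $e^\top=e-zy/r^2$, so that $|e^\top|=r_\perp/r$. Direct differentiation gives

$$
Y:=\frac{\Omega\zeta e+\nabla p}{\rho_0}=e-\alpha(r)e^\top,\qquad \alpha=\frac{A(r)}{\sin r},
$$

$$
A(r)=\sin r-\operatorname{Si}(r)+\Omega(\sin r-r\cos r).
$$

Both $A$ and $\sin r-A$ vanish at $r=0$ and $r=\pi$. Their derivatives are

$$
A'=r\sin r\Big[\Omega-\frac{1-r\cot r}{r^2}\Big],\qquad (\sin r-A)'=\Big(\frac1r-\Omega r\Big)\sin r .
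$$

The function $(1-r\cot r)/r^2=\sum_{l\ge1}2/(l^2\pi^2-r^2)$ increases from $1/3$ to $\infty$, and $\Omega>1/3$. Each derivative therefore changes sign exactly once, from positive to negative. It follows that $0<\alpha<1$ on $(0,\pi)$.

Moreover, $\alpha\simeq(\Omega-\frac13)r^2/3$ as $r\to0$, and $\alpha\to1$ as $r\to\pi$. Thus $cr^2\le\alpha\le Cr^2$, and

$$
1-|Y|^2=\alpha(2-\alpha)\frac{r_\perp^2}{r^2}\ge cr_\perp^2,\qquad |Y-e|\le Cr_\perp .
$$

Using Eq. (8) and $1-Y\cdot\mathbf t=\frac12|\mathbf t-Y|^2+\frac12(1-|Y|^2)$, we obtain

$$
\Delta=\int\rho_0(1-Y\cdot\mathbf t)\,d|\Gamma|\ge c\int\rho_0\big(r_\perp^2+|\mathbf t-e|^2\big)\,d|\Gamma| . \tag{9}
$$

*Step 2: distance from the diameter.* Given $\phi\in\mathcal T$, put $\lambda=\Gamma_e(\phi)/2\pi$ and

$$
q(z)=\frac1{\zeta(|z|)}\int_{-\pi}^z\big[\phi_z(0,0,z')-\lambda\zeta(|z'|)\big]dz' .
$$

The integrand has total integral zero and is $O((\pi-|z'|)^2)$. Hence $q$ and $q'$ are bounded, uniformly in $\phi$.

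Let $\tilde\phi=\phi-\lambda\zeta e-\nabla(q\zeta)$. Since $\nabla\zeta=-\rho_0y$,

$$
\frac{\tilde\phi}{\rho_0}=\frac{\phi}{\rho_0}-(\lambda+q')\,r\cot(r/2)\,e+qy .
$$

This field is bounded, and it is uniformly Lipschitz in the directions transverse to the axis. Its $z$ component vanishes on the axis by the definition of $q$. Therefore

$$
|\tilde\phi\cdot\mathbf t|\le C\rho_0\,(r_\perp+|\mathbf t-e|).
$$

By Eq. (8), $\Gamma(\phi)-n\Gamma_e(\phi)=\Gamma(\tilde\phi)$. The Cauchy–Schwarz inequality and Eq. (9) finish the proof. ∎

**Proposition 1 (energy–spin inequality).** *For each $K_0$ there is $c>0$ with the following property. Let $\gamma>0$ and $N\ge N_*(K_0,\gamma)$. Then every state with $K\le K_0\Lambda$ satisfies, for every unit vector $e$ and with $n=e\cdot S$,*

$$
\frac H\Lambda+c\,\|\omega-2\pi n\Gamma_e\|_*^2\le\frac K\Lambda-\kappa_0-\kappa_1n+\gamma . \tag{10}
$$

*Proof.* Suppose that Eq. (10) fails along a sequence with $\varepsilon\to0$. Pass to a subsequence on which $e$ converges and Lemma 2 holds. Parts (b) and (c), with $d\to0$, give

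$$
\liminf\frac{K-H}\Lambda\ge\kappa_0+\pi\mathcal L(\Gamma)=\kappa_0+\kappa_1n+\pi\Delta ,
$$

where $n$ now denotes the limiting value. By part (a) and Lemma 3, the squared norm in Eq. (10) tends to a limit that is at most $CK_0\Delta$. This is a contradiction if $cCK_0\le\pi$. ∎

## IV. DYNAMICS

### A. Loss of spin

**Theorem 1.** *Let $u$ solve Eq. (1) with $\varepsilon^2K\le\nu_0$. If $0\le T=t_2-t_1\le1/(\varepsilon K)$, then*

$$
|S(t_2)-S(t_1)|\le C\big(\varepsilon+\sqrt{\varepsilon T}\big)\max_{[t_1,t_2]}H . \tag{11}
$$

*For all times, $|S(t)-S(0)|\le CK\big(\varepsilon+\sqrt{\varepsilon|t|}\big)$.*

*Proof. Step 1: the frame.* Apply the Galilean boost that makes $\int j=0$. Its velocity $V$ satisfies $|V|^2\le CK$. The boost leaves $S$ unchanged, by Eq. (3), and does not increase $K$. By Eq. (4) it multiplies $H$ by at most a constant.

The implicit function theorem shows that $X(t)$ is $C^1$. Differentiating Eq. (3) and using the continuity equation gives

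$$
\Big(\int\nabla(\chi y)\,\rho\Big)\dot X=\int\nabla(\chi y)\,j .
$$

The matrix $\nabla(\chi y)$ is the identity for $r\le5$. So $\int j=0$ and Eq. (4) yield

$$
|\dot X|\le C\varepsilon H . \tag{12}
$$

*Step 2: a monotone extension of a rigid rotation.* Let $\chi_1(r)$ be smooth, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Let $a(r)$ be smooth, with $a'=0$ on $[0,1]$, $a''>0$ on $(1,4)$, and $a''=0$ for $r\ge4$. For a unit vector $e$ put

$$
Z_1=\chi_1\,e\times y+A_0\nabla a .
$$

The symmetric gradient of the first term vanishes outside $2\le r\le3$. The Hessian of $a$ is nonnegative everywhere and uniformly positive on that shell. We can therefore fix $A_0$ so large that the symmetric gradient of $Z_1$ is nonnegative everywhere.

For $R\ge6$ let $Z(y)=RZ_1(y/R)$. Then $Z=e\times y$ for $r\le R$, and

$$
|Z|\le CR,\qquad |\nabla Z|\le C,\qquad |\nabla^2\operatorname{div}Z|\le CR^{-2}\,\mathbf 1_{r\ge R}.
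$$

Define $I(t)=\int Z(x-X(t))\cdot j$. By Eq. (4),

$$
|I-4\pi^2e\cdot S|\le CR\,\varepsilon H . \tag{13}
$$

*Step 3: momentum balance.* The local momentum identity holds for $H^1$ solutions by approximation with smooth ones. It gives

$$
\begin{aligned}
\dot I={}&\int\partial_kZ_l\operatorname{Re}(\partial_k\bar u\,\partial_lu)+\frac1{2\varepsilon^2}\int\rho^2\operatorname{div}Z-\frac14\int\rho\,\nabla^2\operatorname{div}Z\\
&-\int\big((\dot X\cdot\nabla)Z\big)\cdot j-\frac1{8\pi\varepsilon^2}\iint\frac{(Z(y)-Z(y'))\cdot(y-y')}{|y-y'|^3}\rho(y)\rho(y') .
\end{aligned}
$$

The first two terms are nonnegative by Step 2. The third is $O(\varepsilon^2H/R^2)$.

In the fourth term, $(\dot X\cdot\nabla)Z$ equals the constant $e\times\dot X$ for $r\le R$. Since $\int j=0$, Eqs. (4) and (12) bound this term by $C\varepsilon^2H^2$.

The last integrand vanishes when both points lie in $r\le R$, and its kernel is at most $C/|y-y'|$. The last term is thus bounded by

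$$
C\varepsilon^{-2}\int_{r>R}\rho\,G\rho\le CH\Big(\frac\pi R+\|G\sigma\|_\infty\Big).
$$

Here $\|G\sigma\|_\infty\le C(\|\sigma\|_1+\|\sigma\|_2)\le C\varepsilon\sqrt K$. Collecting the terms,

$$
\dot I\ge-CH\big(R^{-1}+\varepsilon\sqrt K\big).
$$

*Step 4: choice of $R$.* Integrate in time and use Eq. (13). Since $e$ is arbitrary,

$$
|S(t_2)-S(t_1)|\le C\Big(\varepsilon R+\frac TR+\varepsilon T\sqrt K\Big)\max H .
$$

Choosing $R=6+\sqrt{T/\varepsilon}$ and using $\varepsilon TK\le1$ proves Eq. (11).

The final assertion follows from $H\le K$ when $\varepsilon|t|K\le1$. Otherwise it follows from the trivial bound $|S|\le C\sqrt K$. ∎

### B. Perturbations without symmetry

**Theorem 2.** *For each integer $s\ge1$ there is $C_s$ with the following property. Let $0<\delta\le1$ and $N\ge N_*(s,\delta)$. Suppose that the initial state $u(0)\in H^1$ satisfies, for some unit vector $e$,*

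$$
K\le(\kappa_0+s\kappa_1+\delta)\Lambda,\qquad |S(0)-se|\le\delta . \tag{14}
$$

*Then, for all $t$,*

$$
|S(t)-se|+\frac{H(t)}\Lambda+\|\omega(t)-2\pi s\Gamma_e\|_*^2\le C_s\,\delta\,\exp\big(C_s\,\varepsilon\Lambda^2|t|\big). \tag{15}
$$

*Proof.* We treat $t\ge0$; negative times are handled in the same way. Put

$$
f(t)=\delta+\max_{[0,t]}|S-se| .
$$

Proposition 1 with $\gamma=\delta$ and $n=e\cdot S(t)$ gives

$$
\frac{H(t)}\Lambda+c\,\|\omega(t)-2\pi n\Gamma_e\|_*^2\le2\delta+\kappa_1(s-n)\le Cf(t). \tag{16}
$$

Let $T=b/(\varepsilon\Lambda^2)$, where $b>0$ is a constant. For large $N$ we have $T\le1/(\varepsilon K)$ and $\varepsilon\le\sqrt{\varepsilon T}=\sqrt b/\Lambda$. Theorem 1 and Eq. (16) then imply

$$
f(t+T)\le f(t)+C\sqrt b\,f(t+T).
$$

Fix $b$ so that $C\sqrt b\le\frac12$. Then $f(t+T)\le2f(t)$, and hence $f(t)\le4\delta\,2^{t/T}$.

Proposition 1 applied along the direction of $S$ shows that $|S|\le C_s$. Therefore $|n-s|^2\le C_sf(t)$, and Eq. (16) yields Eq. (15). ∎

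After $\tau=t/\varepsilon$ dynamical times, the exponent in Eq. (15) is of order $\tau\ln^2N/N$. For small $\delta$ the vortex therefore stays near its axis for at least

$$
\tau_{\rm life}=c_s\,\frac N{\ln^2N}\,\ln\frac1\delta \tag{17}
$$

dynamical times. For $s=1$, the hypothesis (14) holds for the vortex soliton and for its perturbations, as shown in Sec. IV D. For $s\ge2$ it holds for the bundles (7).

### C. Symmetric perturbations

**Theorem 3.** *Let $s\ge1$ and $k\ge2s$ be integers, and let $\eta>0$. There are $\delta>0$ and $N_*$ with the following property. Suppose that $N\ge N_*$ and that the initial state satisfies*

$$
u(r_\perp,\theta+2\pi/k,z)=e^{2\pi is/k}\,u(r_\perp,\theta,z), \tag{18}
$$

$$
K\le(\kappa_0+s^2\kappa_1+\delta)\Lambda,\qquad |S(0)-se_z|\le\delta .
$$

*Then, for all $t\in\mathbb R$,*

$$
|S(t)-se_z|+\frac{H(t)}\Lambda+\|\omega(t)-2\pi s\Gamma_{e_z}\|_*\le\eta . \tag{19}
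$$

*Proof.* The flow preserves Eq. (18), and the center lies on the axis by uniqueness. Consider any sequence of states obeying Eq. (18), with $\varepsilon\to0$ and $\limsup K/\Lambda\le\kappa_0+s^2\kappa_1$. Let $\Gamma$ be a limit given by Lemma 2.

These states contain only azimuthal harmonics $l\equiv s \pmod k$. Since $k\ge2s$, all of them have $|l|\ge s$. On the set $U=\{\varepsilon\Lambda<r_\perp<a,\ r<\pi-d\}$ we therefore have

$$
\frac12\int_U|\nabla u|^2\ge\frac{s^2}2\int_U\frac\rho{r_\perp^2}=\pi s^2\Lambda\int_{|z|<\pi-d}\rho_0(|z|)\,dz+o(\Lambda).
$$

Here the error made in replacing $\rho$ by $\rho_0$ is at most $C\|\sigma\|_2/(\varepsilon\Lambda)=o(1)$.

Add Lemma 2(b) on $O=\{r_\perp>a,\ r<\pi-d\}$ and Lemma 2(c). The three regions are disjoint. Letting $a,d\to0$, we find

$$
\limsup\frac H\Lambda+\pi\int_{r_\perp>0}\rho_0\,d|\Gamma|\le0 . \tag{20}
$$

Thus $H=o(\Lambda)$, and $\Gamma$ is supported on the axis. Because $\Gamma$ has no boundary and has integer multiplicity, $\Gamma=n\Gamma_{e_z}$ for an integer $n$.

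We may assume $\eta<\frac12$. By Lemma 2(a) and the compactness just proved, there are $\delta<\frac12$ and $N_*$ such that every symmetric state obeying the energy bound satisfies Eq. (19) with some integer $n$ in place of $s$. Since $S(t)$ is continuous and starts within $\delta$ of $se_z$, this integer equals $s$ at all times. ∎

### D. Application to vortex solitons

**Corollary.** *Let $0<\delta\le1$ and $N\ge N_*(s,\delta)$. Let $u(0)=u_s+w$ have the same mass as the vortex soliton $u_s$, and assume that*

$$
\|\nabla w\|_2^2+\varepsilon^{-2}\big(\|w\|_2^2+\|w\|_4^4\big)\le\delta^2\Lambda . \tag{21}
$$

*Then $K\le(\kappa_0+s^2\kappa_1+C_s\delta)\Lambda$ and $|S(0)-se_z|\le\delta$. For small $\delta$, Theorem 2 therefore applies to every such perturbation of $u_1$. Theorem 3 applies to every such perturbation of $u_s$ that obeys Eq. (18).*

*Proof.* The soliton satisfies Eqs. (6) and (18). Hence Eq. (20) gives $\varepsilon^{-2}D(u_s)=o(\Lambda)$. Writing $\sigma_s=|u_s|^2-\rho_0$, we have

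$$
\|u_sw\|_2^2\le\|w\|_2^2+\|\sigma_s\|_2\|w\|_4^2 .
$$

Equation (2) and Lemma 1 then give

$$
D(u_s+w)\le C\big[D(u_s)+\|w\|_2^2+\|w\|_4^4\big].
$$

Together with $\|\nabla(u_s+w)\|_2\le\|\nabla u_s\|_2+\delta\sqrt\Lambda$, this proves the energy bound.

The density changes by $O(\varepsilon\sqrt\Lambda)$ in $L^1$, so the center moves by $O(\varepsilon\sqrt\Lambda)$. This shift changes $S$ by $O(\varepsilon\Lambda)$. At fixed center, an integration by parts bounds the change in $S$ by $C\|w\|_2(\|\nabla u_s\|_2+\|\nabla w\|_2)=O(\varepsilon\Lambda)$. ∎

Condition (21) allows $\|\nabla w\|_2^2$ to be a fixed fraction of the entire kinetic energy of the soliton.

The corollary also limits what can happen to multi-charged solitons, even without symmetry. They have $K=O(\Lambda)$, so Eq. (4) gives $\|\rho-\rho_0\|_2\le C_s\varepsilon\sqrt\Lambda$ for all time. The breakup into separating fragments seen in Ref. [3] for $s\ge4$ is therefore impossible at fixed $s$ and large $N$. By Theorem 1, these solitons also keep their spin for $\tau\ll N/\ln^2N$.

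## V. CONCLUSIONS

We have proved that, at large norm, the single-charged vortex of the GPP system survives finite three-dimensional perturbations for at least the time (17). It survives forever if the perturbation has a twofold or higher rotational symmetry. These statements concern the full nonlinear equation and allow perturbations whose energy is a fixed fraction of the vortex energy.

At fixed halo mass and radius, $N$ grows as the square of the boson mass while the dynamical time stays fixed. The bound (17) thus exceeds the age of the Universe for sufficiently heavy self-interacting bosons. The same bound holds for bundles of unit vortices. The decay of multi-charged solitons therefore does not restrict a long-lived halo to one quantum of circulation.

The results have three limitations:

- The thresholds $N_*$ come from compactness and are not explicit, so the theorems do not certify the value $N\approx80$ simulated in Ref. [3].
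- Closeness is measured by the spin, the energy $H$ and the vorticity, and not by the $H^1$ distance to the soliton.
- Without symmetry we obtain a lower bound on the lifetime. Whether the vortex is eventually lost remains open.

## APPENDIX A: PROOF OF LEMMA 1

*The center.* We use Rein's compactness theorem [8]. Every minimizing sequence for $\mathcal E$ at fixed mass has a subsequence which, after translations, converges weakly in $L^2$ to a minimizer, with gravitational fields converging strongly in $L^2$. Minimizers are radial and solve the Lane–Emden equation, which here is $\nabla^2\rho+\rho=0$ on the support. The minimizer is therefore $\rho_0$, up to translation.

Convergence of the energies upgrades the convergence to strong convergence in $L^2$, and hence in $L^1$. So for small $\nu_0$ there is $X_0$ such that $\rho(X_0+\cdot)$ is as close to $\rho_0$ in $L^1$ as we wish.

On the ball $|X-X_0|\le1$, the integral in Eq. (3) is then $C^1$-close to $4\pi^2(X_0-X)$. It has exactly one zero there, and that zero is close to $X_0$. For small $\eta_0$, the first condition in Eq. (3) excludes all points outside this ball.

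*A spectral gap.* We claim that there is $\vartheta<1$ such that

$$
\langle g,Gg\rangle\le\vartheta\|g\|_2^2
$$

for all $g\in L^2(B)$ orthogonal to the affine functions. Since $G$ is compact on $L^2(B)$, it suffices to prove strict inequality with $\vartheta=1$ for nonzero $g$ in each spherical harmonic sector $l$. Put $\varphi=Gg$. Because

$$
\langle g,Gg\rangle=\|\nabla\varphi\|_2^2\le\|g\|_2\|\varphi\|_{L^2(B)},
$$

it is enough to show that $\|\varphi\|_{L^2(B)}<\|\nabla\varphi\|_2$.

For $l=0,1$, the monopole and dipole moments of $g$ vanish, so $\varphi=0$ outside $B$. The lowest Dirichlet eigenvalue of $B$ is $1$, with eigenfunction $\rho_0$. Equality would force $g\propto\rho_0$, which contradicts $\int g=0$.

For $l\ge2$, note that the positive function $-(G\rho_0)'$ is annihilated by the operator

$$
-\partial_r^2-\frac2r\partial_r+\frac2{r^2}-\mathbf 1_B .
$$

This operator is therefore nonnegative. Since $l(l+1)>2$, the inequality is strict, and the claim follows.

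By scaling, the claim holds on a slightly larger ball $B'$, of radius less than $4$, with a constant $\vartheta'<1$.

*The exterior.* Let $\sigma_1=\sigma\mathbf 1_{B'}$, $\sigma_2=\sigma-\sigma_1\ge0$, and $\mu=\int\sigma_2$. The mass constraint and Eq. (3) show that the projection of $\sigma_1$ onto the affine functions in $L^2(B')$ has norm $O(\mu)$. The Hardy–Littlewood–Sobolev and Hölder inequalities give

$$
\langle\sigma_2,G\sigma_2\rangle^{1/2}\le C\mu^{2/3}\|\sigma_2\|_2^{1/3}.
$$

For every $\beta>0$, it follows that

$$
\langle\sigma,G\sigma\rangle^{1/2}\le\sqrt{\vartheta'}\,\|\sigma_1\|_2+\beta\|\sigma_2\|_2+C_\beta\,\mu .
$$

With $\beta$ small, this gives $\langle\sigma,G\sigma\rangle\le\vartheta''\|\sigma\|_2^2+C\mu^2$ for some $\vartheta''<1$.

Finally, $\mu\le C\int W\rho$, and $\mu$ is small when $\nu_0$ is small. The term $C\mu^2$ can therefore be absorbed in Eq. (2), which proves the lemma. ∎

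## APPENDIX B: PROOF OF LEMMA 2

For a complex function $v$ and $0<h<\frac12$, define

$$
Jv=\tfrac12\nabla\times\operatorname{Im}(\bar v\nabla v),\qquad g_h(v)=\tfrac12|\nabla v|^2+\frac{(1-|v|^2)^2}{4h^2}.
$$

We use two published results.

**(J1)** [15, 16] Suppose that $\int_Og_h(v_h)\le C|\ln h|$ on a ball $O$, with $h\to0$. Along a subsequence, $Jv_h\to\pi\Gamma$ in the norm dual to compactly supported Lipschitz fields. The current $\Gamma$ is rectifiable, has integer multiplicity, and has no boundary in $O$. Every weak limit of the measures $g_h(v_h)/|\ln h|$ dominates $\pi|\Gamma|$.

**(J2)** [15, Theorem 2.1, integrated over planar slices] There is $\alpha_0>0$ such that every Lipschitz field $\phi$ supported in a compact set $U\subset B$ satisfies

$$
\Big|\int\phi\cdot Jv\Big|\le\frac{C\|\phi\|_\infty}{|\ln h|}\int_Ug_h(v)+Ch^{\alpha_0}\|\nabla\phi\|_\infty\Big(1+\int_Ug_h(v)\Big).
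$$

We take $v=u/\sqrt{\rho_0}$ and $h=\varepsilon\Lambda$. Then $\omega=2Jv$ and $|\ln h|/\Lambda\to1$. By Eq. (4), $\|\sigma\|_2\le C\varepsilon\sqrt\Lambda$. Constants in this Appendix may depend on $K_0$.

*Proof of (b).* On $r<\pi-d$, the potential term in $\int g_h(v)$ is $O_d(1/\Lambda)$. On any open subset $O$ of this ball,

$$
\int_O\rho_0|\nabla v|^2=\int_O|\nabla u|^2+O_d(\sqrt\Lambda).
$$

Applying (J1) and a diagonal argument in $d$ produces $\Gamma$ and proves (b). Exhausting $B$ gives $\mathcal L(\Gamma)\le K_0/\pi$.

*Proof of (a).* By (J1), the convergence is uniform for test fields cut off to $r<\pi-d$. It remains to control the surface region, uniformly in $\phi\in\mathcal T$.

For $1/\Lambda\le\ell\le1$, consider the shell $U_\ell=\{\ell/2\le\pi-r\le2\ell\}$. On it, $\rho_0$ is comparable to $\ell$, and

$$
\int_{U_\ell}\rho\le C\ell^2+C\ell^{1/2}\|\sigma\|_2\le C\ell^2 .
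$$

Consequently,

$$
\int_{U_\ell}g_h(v)\le\frac C\ell\int_{U_\ell}\Big(|\nabla u|^2+\frac\rho{\ell^2}\Big)+\frac{C\|\sigma\|_2^2}{h^2\ell^2}\le\frac{C\Lambda}\ell .
$$

Split $\phi$ with a dyadic partition of unity in $\pi-r$. The piece supported in $U_\ell$ has size $O(\ell^2)$ and gradient $O(\ell)$. By (J2), it contributes at most $C\ell+Ch^{\alpha_0}\Lambda$ to $\omega(\phi)$. There are $O(\ln\Lambda)$ shells with $1/\Lambda\le\ell\le d$, so together they contribute at most $Cd+o(1)$.

The last piece is supported where $\pi-r\le C/\Lambda$, and its gradient is at most $C\rho_0$. This layer has mass $O(\Lambda^{-2})$. The piece therefore contributes at most $C\int_{\rm layer}|j|\le C\Lambda^{-1/2}$.

The contribution of the surface region to $\Gamma(\phi)$ is at most $Cd\,\mathcal L(\Gamma)$, since $|\phi|\le C\rho_0^2$. Letting $d\to0$ proves that $\|\omega-2\pi\Gamma\|_*\to0$.

For the spin, note that $\zeta e/\pi\in\mathcal T$ and $\nabla\times(\zeta e)=\rho_0\,e\times y$. Hence

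$$
4\pi^2e\cdot S-\omega(\zeta e)=\int_{r>\pi}\chi\,(e\times y)\cdot j .
$$

The right-hand side tends to zero, because $\int_{\pi<r<6}\rho\le C\varepsilon\sqrt\Lambda$ and $\|\nabla u\|_2\le C\sqrt\Lambda$. This completes (a).

*Proof of (c).* Write $\ell=\pi-r$. Choose a cutoff $0\le\beta\le1$ that is supported in $\varepsilon^{2/3}<\ell<d$, equals $1$ for $2\varepsilon^{2/3}\le\ell\le d/2$, and satisfies $|\nabla\beta|\le C/\ell$. Put $V=\beta\nabla\sqrt{\rho_0}$.

Use $\frac12|\nabla u|^2\ge V\cdot\nabla|u|-\frac12|V|^2$ and integrate by parts:

$$
\frac12\int_{0<\ell<d}|\nabla u|^2\ge\int\Big(\beta-\frac{\beta^2}2\Big)|\nabla\sqrt{\rho_0}|^2-\int\big(|u|-\sqrt{\rho_0}\big)\operatorname{div}V .
$$

The first term on the right is at least $\kappa_0\Lambda-O_d(1)$, by the surface integral computed in Sec. III A.

In the second term, $\big||u|-\sqrt{\rho_0}\big|\le C|\sigma|\ell^{-1/2}$ and $|\operatorname{div}V|\le C\ell^{-3/2}$. Its absolute value is therefore at most

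$$
C\|\sigma\|_2\Big(\int_{\varepsilon^{2/3}}^{d}\ell^{-4}\,d\ell\Big)^{1/2}\le C\sqrt\Lambda .
$$

This proves (c). ∎
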